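\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gm}{\gamma_{\mathrm{m}}}

\begin{document}
\title{Gluing calorons by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Foscolo and Ross that calorons with any compact semi-simple structure group can be assembled from arbitrary collections of constituent monopoles. The linear analysis reduces to comparison with one explicit superharmonic function on $\R^3$. We also recover their dimension formula by an argument that does not use gluing.
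\end{abstract}
\maketitle

\section{Introduction}

A \emph{caloron} is an anti-self-dual connection on $\R^3\times S^1$. When the circle is short and the holonomy at infinity is generic, one expects a typical caloron to break up into charge $1$ monopoles, which come in one type for each node of the extended Dynkin diagram. Foscolo and Ross \cite{FR} proved that every collection of such constituents does occur. The aim of this paper is to give a simpler proof of their result. The full statement, with prescribed positions and phases and with the behaviour under collapse of the circle, is Theorem \ref{thm:Existence}. It has the following consequence.

\begin{theorem*}
Let $G$ be compact, simply connected and semi-simple, let $\omega$ be a generic holonomy parameter, and let $\gm=\sum_{\mu=0}^{\rk}n_\mu\alpha_\mu^\vee$ with all $n_\mu\geq 0$. Then for every radius $\epsilon>0$ of the circle the moduli space $\mathcal{M}_\epsilon(\omega,\gm,n_0)$ of calorons with magnetic charge $\gm$ and instanton number $n_0$ is non-empty.
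\end{theorem*}

The constituent picture comes from the explicit $SU(2)$ solutions of Kraan--van Baal \cite{KvB} and Lee--Lu \cite{LL}, and was formulated for general groups by Lee \cite{Lee}; see also \cite{DHK}. As in Taubes's construction of multi-monopoles \cite{JT,T81}, Foscolo and Ross insert the constituents into a sum of Dirac monopoles and then correct the error. We keep this plan and their building blocks. The hard step in \cite{FR} is to invert $\nabla_\A^*\nabla_\A$ uniformly as the circle collapses. There it is done by splitting sections into Cartan, root and Fourier components, developing Fredholm theory in weighted H\"older spaces, and excluding a failure of uniformity by blow-up at three different scales.

None of this is needed. By Kato's inequality, the norm of a solution of $\nabla_\A^*\nabla_\A u=f$ is a subsolution of a scalar equation in which the connection does not appear. A sum of translates of $(1+|x|^2)^{-1/4}$ is a barrier for that equation, wherever the centres are placed. The outcome is a perturbation result, Proposition \ref{prop:Perturb}, that assumes only pointwise bounds on the curvature and its derivatives. The approximate solution can also be made simpler than in \cite{FR}: we do not adjust the masses of the constituents, tune a gluing radius, or bound the Higgs field away from the walls of the alcove.

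The tools are classical. The ansatz $\A+d_\A^*u$ is due to Taubes \cite{T82}, and so is the idea of controlling a covariant Laplacian by the scalar one \cite{T89}. The latter is explained in \cite{Don,Fee} and is used on the cylinder $S^3\times\R$ in \cite{MT}. Exhaustion with a scalar barrier is familiar from the Hermitian--Einstein equation on complete manifolds \cite{NR}. Taking local estimates on the universal cover is a device from \cite{FR}. Our contribution is the observation that these tools suffice for calorons.

Foscolo and Ross also compute the dimension of the moduli space, by excision and a study of the deformations of each constituent. We add a direct proof of this formula.

\begin{theorem*}
The space of $L^2$ infinitesimal deformations of any caloron in $\mathcal{M}_\epsilon(\omega,\gm,n_0)$ has dimension $4(n_0+\dots+n_{\rk})$.
\end{theorem*}

As in \cite{FR}, the proof uses an index theorem, in our case that of Nye and Singer \cite{NS}. The proof of the existence theorem uses none.

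\subsubsection*{Plan of the paper} Section \ref{sec:Setup} contains the definitions and Section \ref{sec:Fundamental} describes the constituents. They are superposed in Section \ref{sec:Approx}. The linear estimate is proved in Section \ref{sec:Linear} and the existence theorem in Section \ref{sec:Existence}. Section \ref{sec:Index}, on which nothing else depends, treats the dimension formula.

\section{Boundary conditions and the instanton number}\label{sec:Setup}

\subsubsection*{The base manifold}
Let $X=\R^3\times\R/2\pi\Z$, with coordinates $(x,t)$, metric $g_\epsilon=g_{\R^3}+\epsilon^2dt^2$ and orientation $dt\wedge dx^1\wedge dx^2\wedge dx^3$. Put $r=|x|$. The dilation $x\mapsto x/\epsilon$ is a homothety from $g_\epsilon$ to $g_1$, so it preserves anti-self-duality. We therefore take $\epsilon=1$ unless $\epsilon$ is displayed. Our Laplacian $\Delta$ is non-negative. Fix a smooth non-increasing function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

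\subsubsection*{The structure group}
Let $G$ be compact, simply connected and simple, with maximal torus $T$, Cartan subalgebra $\mathfrak{h}$ and coroot lattice $\Lambda=\{\xi\in\mathfrak{h}: e^{2\pi\xi}=1\}$. Let $\alpha_1,\dots,\alpha_{\rk}$ be the simple roots and $\alpha_0$ the lowest root. For each $\mu$ choose a root homomorphism $j_\mu\colon SU(2)\to G$ with $j_\mu(i\tau_3)=\alpha_\mu^\vee$, where $\tau_1,\tau_2,\tau_3$ are the Pauli matrices. The \emph{holonomy parameter} $\omega\in\mathfrak{h}$ always lies in the interior of the fundamental alcove. This means that the numbers
\[
v_0=\tfrac12\bigl(1+\alpha_0(\omega)\bigr),\qquad v_\mu=\tfrac12\alpha_\mu(\omega)\quad(\mu\geq1)
\]
are positive. Set $\kappa=\min_\mu v_\mu$.

A simply connected semi-simple group has one lowest root, and one instanton number, for each simple factor. With this reading of the index $\mu=0$, Sections \ref{sec:Fundamental}--\ref{sec:Existence} apply unchanged, and the formula of Section \ref{sec:Index} is summed over the factors.

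\subsubsection*{Boundary conditions}
For $p\in\R^3$ and $\gamma\in\Lambda$ let $H^\gamma_p\to\R^3\setminus\{p\}$ be the $T$--bundle of the Dirac monopole at $p$. Its connection $A_p^\gamma$ has curvature $\frac12\gamma\,\mathrm{dv}_{S^2}$. The connection
\[
\A_\infty(\omega,\gamma)=A_0^\gamma+\Bigl(\omega-\frac{\epsilon\gamma}{2r}\Bigr)dt
\]
is anti-self-dual for $g_\epsilon$. A connection $\A$ on a $G$--bundle $P\to X$ is \emph{framed}, with magnetic charge $\gm$, if $P$ is identified with $H_0^{\gm}\times_TG$ outside a compact set and, for some $\nu<0$,
\begin{equation}\label{eq:Framing}
\A=\A_\infty(\omega,\gm)+a,\qquad |\nabla_{\A_\infty}^ka|=O(r^{-1-k+\nu})\quad\text{for all }k\geq0.
\end{equation}

\subsubsection*{Instanton number}
Let $Q$ be a $G$--bundle on $\R^3$, necessarily trivial, and let $h$ be an automorphism of $Q$ equal to $1$ outside a compact set. Let $P_h\to X$ be the quotient of $Q\times\R$ by $(y,t)\sim(hy,t+2\pi)$. Every framed bundle has this form with a $t$--independent framing \cite[\S2]{NS}. Its \emph{instanton number} is the class of $h\colon S^3\to G$ in $\pi_3(G)\simeq\Z$. With $\sigma(x)=r^{-1}\sum_l x^l\,i\tau_l$, the positive generator is
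\begin{equation}\label{eq:Generator}
h_0=j_0\Bigl(-\exp\bigl(\pi(1-\chi(4r))\,\sigma\bigr)\Bigr).
\end{equation}
Indeed, the map into $SU(2)$ has degree $1$ (we use the sign convention of \cite[\S2.2]{Nye} and \cite{FR}), and $j_0$ is an isomorphism on $\pi_3$ because $\alpha_0$ is a long root \cite[\S8]{AHS}.

We write $\mathcal{M}_\epsilon(\omega,\gm,n_0)$ for the set of framed calorons with instanton number $n_0$, modulo gauge transformations tending to $1$ at infinity. The integers $n_1,\dots,n_{\rk}$ are defined by $\gm=\sum_{\mu=0}^{\rk}n_\mu\alpha_\mu^\vee$, and $n=n_0+\dots+n_{\rk}$.

\section{The fundamental calorons}\label{sec:Fundamental}

The charge $1$ monopole of mass $v>0$ \cite{PS} is the smooth anti-self-dual $SU(2)$ connection on $\R^3\times\R$ given by
\begin{gather*}
\mathbb{B}_v=\Bigl[-\tfrac12\sigma\,d\sigma+\Bigl(v-\frac1{2r}\Bigr)\sigma\,dt\Bigr]+b,\\
b=\frac{vr}{\sinh 2vr}\,\sigma\,d\sigma+v(\coth 2vr-1)\,\sigma\,dt.
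\end{gather*}
The connection in square brackets makes $\sigma$ parallel. It therefore reduces to the Hopf bundle $\{(x,g):g^{-1}\sigma(x)g=i\tau_3\}$, where it equals $\A_\infty(v\,i\tau_3,i\tau_3)$. The form $b$ and all its derivatives are $O(e^{-2vr})$.

Fix $\mu$ and put $\xi=\omega-v_\mu\alpha_\mu^\vee$. Then $\alpha_\mu(\xi)=0$ if $\mu\geq1$ and $\alpha_0(\xi)=-1$ if $\mu=0$. Write $\xi=\xi'+\frac12\alpha_\mu(\xi)\alpha_\mu^\vee$, so that $\xi'$ commutes with the image of $j_\mu$, and set
\[
\tilde\xi(x)=\xi'+\tfrac12\alpha_\mu(\xi)\bigl(1-\chi(4r)\bigr)j_\mu(\sigma).
\]
The \emph{fundamental caloron} $\A_\mu(\omega)$ is the gauge transform $(e^{t\tilde\xi})^*j_\mu(\mathbb{B}_{v_\mu})$. For $\mu\geq1$ it is the embedded monopole $j_\mu(\mathbb{B}_{v_\mu})+\xi\,dt$, and for $\mu=0$ it is the rotated monopole of \cite[\S3]{FR}.

\begin{lemma}\label{lem:Fundamental}
The connection $\A_\mu(\omega)$ descends to $P_{h_\mu}$, where $h_0$ is given by \eqref{eq:Generator} and $h_\mu=1$ for $\mu\geq1$. On $\{r\geq\frac12\}$ there is a $t$--independent framing in which
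\[
\A_\mu(\omega)=\A_\infty(\omega,\alpha_\mu^\vee)+b_\mu,\qquad|\nabla^kb_\mu|\leq C_ke^{-2\kappa r}.
\]
\end{lemma}

\begin{proof}
Since $\alpha_\mu(\xi)\in\Z$, the element $z=e^{2\pi\xi}$ commutes with $\tilde\xi$ and with the image of $j_\mu$. Hence $z$ fixes $j_\mu(\mathbb{B}_{v_\mu})$, and $e^{(t+2\pi)\tilde\xi}=z\,e^{t\tilde\xi}h_\mu^{-1}$ with $h_\mu=z\,e^{-2\pi\tilde\xi}$. This gives the first claim. For $r\geq\frac12$ use the framing induced by the Hopf reduction. In it $\tilde\xi$ is the constant $\xi$, so the gauge transformation adds $\xi\,dt$ to $\A_\infty(v_\mu\alpha_\mu^\vee,\alpha_\mu^\vee)$ and conjugates $j_\mu(b)$ by $e^{-t\xi}$.
\end{proof}

\section{The approximate solution}\label{sec:Approx}

Suppose that all $n_\mu\geq0$ and that $n\geq1$. Take points $q_1,\dots,q_n\in\R^3$ at mutual distances at least $L\geq10$. Give them types $\mu_1,\dots,\mu_n$, with type $\mu$ occurring $n_\mu$ times, and phases $\psi_1,\dots,\psi_n\in U(1)\subset SU(2)$. Put
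\[
\gamma_i=\alpha_{\mu_i}^\vee,\qquad r_i=|x-q_i|,\qquad\rho_i=(1+r_i^2)^{1/2},\qquad\rho=\min_i\rho_i.
\]
In this section constants depend only on $G$, $\omega$, $n$ and the number of derivatives, unless we say otherwise.

\subsection{The abelian background}
On the product $P_\sing$ of the $T$--bundles $H_{q_i}^{\gamma_i}$ consider the anti-self-dual connection
\[
\A_\sing=\sum_iA_{q_i}^{\gamma_i}+\Bigl(\omega-\sum_i\frac{\gamma_i}{2r_i}\Bigr)dt.
\]
Recall that in radial gauge about the origin a connection is recovered from its curvature by
\begin{equation}\label{eq:Radial}
A_m(y)=\int_0^1 s\,y^lF_{lm}(sy)\,ds.
\end{equation}

On the ball $\{r_i<L/2\}$ the other Dirac monopoles are smooth. The $k$th derivatives of their Higgs fields are $O(L^{-1-k})$ and those of their curvatures are $O(L^{-2-k})$. Putting them in radial gauge about $q_i$ gives
\begin{equation}\label{eq:Near}
\A_\sing=\A_\infty(\omega,\gamma_i)+c_i,\qquad d^+c_i=0,\qquad|\nabla^kc_i|\leq C_kL^{-1},
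\end{equation}
where $c_i$ is $\mathfrak{h}$--valued and the model is centred at $q_i$.

Near infinity, with constants that now depend on the points, the Higgs fields of $\A_\sing$ and $\A_\infty(\omega,\gm)$ differ by a function whose $k$th derivatives are $O(r^{-2-k})$. Their spatial curvatures differ by a closed form $\Theta$ with $\nabla^k\Theta=O(r^{-3-k})$, which has the primitive $-\int_1^\infty s\,x^l\Theta_{lm}(sx)\,ds\,dx^m$. Two $T$--connections with the same curvature on a simply connected domain are isomorphic. So there is a $t$--independent framing in which
\begin{equation}\label{eq:Far}
\A_\sing=\A_\infty(\omega,\gm)+c_\infty,\qquad|\nabla^kc_\infty|=O(r^{-2-k}).
\end{equation}

\subsection{Inserting the constituents}
Centre $\A_{\mu_i}(\omega)$ at $q_i$. Over $\{\frac12<r_i<L/2\}$ identify its bundle with $P_\sing\times_TG$, using \eqref{eq:Near} and the framing of Lemma \ref{lem:Fundamental} multiplied by $j_{\mu_i}(\psi_i)$. It then reads $\A_\infty(\omega,\gamma_i)+b_i$, where $b_i$ satisfies the bounds of that lemma. These identifications do not depend on $t$. The glued bundle is therefore of the form $P=P_h$, with $h=h_{\mu_i}$ on $\{r_i\leq1\}$ and $h=1$ elsewhere. Degrees add, so with the framing \eqref{eq:Far} its instanton number is $n_0$.

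Where all $r_i>\frac12$, define
\begin{equation}\label{eq:Approx}
\A'=\A_\sing+\sum_i\chi(5r_i/L)\,b_i-\sum_i\chi(r_i)\,c_i.
\end{equation}
This equals $\A_{\mu_i}(\omega)$ for $r_i\leq1$, so it extends to a smooth connection on $P$.

\begin{lemma}\label{lem:Error}
For all $k\geq0$,
\[
|\nabla_{\A'}^kF_{\A'}|\leq C_k\,\rho^{-2-k},\qquad|\nabla_{\A'}^kF_{\A'}^+|\leq C_k\,L^{-1}e^{-\kappa\rho}.
\]
\end{lemma}

\begin{proof}
We use two descriptions of $\A'$. On $\{r_i\leq L/5\}$,
\begin{equation}\label{eq:Inner}
\A'=\A_{\mu_i}(\omega)+c_i',\qquad c_i'=(1-\chi(r_i))\,c_i.
\end{equation}
Where all $r_i\geq2$,
\begin{equation}\label{eq:Outer}
\A'=\A_\sing+\beta,\qquad\beta=\sum_i\chi(5r_i/L)\,b_i,\qquad|\nabla^k\beta|\leq C_ke^{-2\kappa\rho}.
\end{equation}
The connections involved differ by forms that are bounded with all derivatives, so any of them may be used in the exponential estimates.

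If some $r_i\leq2$, the first bound is clear from \eqref{eq:Inner}. Elsewhere it follows from \eqref{eq:Outer}. Indeed $F_{\A_\sing}$ is $\mathfrak{h}$--valued, so its $\A_\sing$--covariant derivatives are ordinary derivatives and are $O(\rho^{-2-k})$, while all terms containing $\beta$ decay exponentially.

For the second bound, on $\{r_i\leq L/5\}$ equations \eqref{eq:Near} and \eqref{eq:Inner} give
\[
F_{\A'}^+=\bigl(-d(\chi(r_i))\wedge c_i+[b_i\wedge c_i']\bigr)^+,
\]
which is $O(L^{-1}e^{-2\kappa\rho})$ with all derivatives. Outside these sets $\rho\geq L/5$. There \eqref{eq:Outer} shows that $F_{\A'}^+$ and its derivatives are $O(e^{-2\kappa\rho})$, and $e^{-\kappa\rho}\leq CL^{-1}$.
\end{proof}

\section{The linear estimate}\label{sec:Linear}

Let $\rho$ be defined as above from any $n\geq1$ points. Let $\A$ be any connection on a $G$--bundle $P\to X$ such that
\begin{equation}\label{eq:Hyp}
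|\nabla_\A^kF_\A|\leq K_k\,\rho^{-2-k}\qquad\text{for all }k\geq0.
\end{equation}
Constants now depend only on $G$, $n$, the $K_k$ and the number of derivatives. We let $\nabla=\nabla_\A$ act on sections of $\Lambda^+\otimes\ad P$, written in a parallel frame of $\Lambda^+$.

\subsubsection*{Local estimates}
Given a point $p\in X$, let $B_p$ be the ball of radius $\rho(p)/2$ about a lift of $p$ to the universal cover $\R^4$. Since $\rho$ is $1$--Lipschitz, it is comparable to $\rho(p)$ on $B_p$. Dilate $B_p$ to the unit ball. By \eqref{eq:Hyp} the curvature and all its covariant derivatives are then uniformly bounded. In radial gauge the connection form is uniformly bounded in every $C^k$. This follows from \eqref{eq:Radial} by induction, because $\partial^kF-\nabla^kF$ involves only derivatives of $A$ and $F$ of order less than $k$.

Thus $\nabla^*\nabla$ is the scalar Laplacian plus lower order terms with uniformly bounded smooth coefficients. The interior $L^p$ and Schauder estimates \cite[Chapters 6 and 9]{GT} give, for concentric balls $B'\Subset B$ of fixed radii in the unit ball,
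\begin{equation}\label{eq:Local}
\begin{aligned}
\|u\|_{C^{1,1/2}(B')}&\leq C\bigl(\|\nabla^*\nabla u\|_{C^0(B)}+\|u\|_{C^0(B)}\bigr),\\
\|u\|_{C^{k+2,1/2}(B')}&\leq C_k\bigl(\|\nabla^*\nabla u\|_{C^{k,1/2}(B)}+\|u\|_{C^0(B)}\bigr).
\end{aligned}
\end{equation}
A distributional solution of class $C^1$ has the indicated regularity whenever the right-hand side is finite.

\subsubsection*{The barrier}
Set
\[
\|f\|_0=\sup_X\rho^{5/2}|f|,\qquad\|u\|_1=\sup_X\bigl(\rho^{1/2}|u|+\rho^{3/2}|\nabla u|\bigr).
\]

\begin{prop}\label{prop:Linear}
For every smooth $f$ with $\|f\|_0<\infty$ there is a unique smooth $u=\mathcal{G}f$ that tends to $0$ at infinity and solves $\nabla^*\nabla u=f$. Moreover $\|\mathcal{G}f\|_1\leq C\|f\|_0$.
\end{prop}

\begin{proof}
Let $w=4\sum_i\rho_i^{-1/2}$. Then
\[
w\leq4n\,\rho^{-1/2},\qquad\Delta w=\sum_i(6+r_i^2)\,\rho_i^{-9/2}>\rho^{-5/2}.
\]
Suppose that $|\nabla^*\nabla u|\leq\lambda\rho^{-5/2}$ with $\lambda>0$, and that either $u$ is defined on $\{r\leq R\}$ and vanishes on the boundary, or $u$ is defined on $X$ and tends to $0$. We claim that $|u|\leq\lambda w$. If not, $|u|-\lambda w$ has a positive interior maximum. There $u\neq0$, so Kato's inequality $\Delta|u|\leq|\nabla^*\nabla u|$ applies and gives
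\[
0\leq\Delta(|u|-\lambda w)\leq\lambda\rho^{-5/2}-\lambda\Delta w<0,
\]
which is absurd.

Letting $\lambda\to0$ proves uniqueness, both on $X$ and for the Dirichlet problem on $\{r\leq R\}$. The latter is self-adjoint, so it has a solution $u_R$, and $|u_R|\leq\|f\|_0\,w$. By \eqref{eq:Local} a subsequence converges smoothly on compact sets, as $R\to\infty$, to a solution $u$ with $|u|\leq\|f\|_0\,w$. On the dilated ball $B_p$ both $u$ and $\nabla^*\nabla u$ are bounded by $C\rho(p)^{-1/2}\|f\|_0$. The first line of \eqref{eq:Local} now bounds $\rho(p)|\nabla u(p)|$ by the same quantity.
\end{proof}

\section{The existence theorem}\label{sec:Existence}

\begin{prop}\label{prop:Perturb}
Suppose that $\A$ satisfies \eqref{eq:Hyp} and that $|\nabla^kF_\A^+|\leq\eta K_k\,\rho^{-5/2-k}$ for all $k\geq0$. If $\eta\leq1$ is small enough in terms of $G$, $n$ and the $K_k$, then there is a smooth anti-self-dual connection $\A+a$ with
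\[
|\nabla^ka|\leq C_k\,\eta\,\rho^{-3/2-k}\qquad\text{for all }k\geq0.
\]
\end{prop}

\begin{proof}
We look for $a=d_\A^*u$ with $u$ a section of $\Lambda^+\otimes\ad P$. On a flat manifold the Weitzenb\"ock formula \cite{FU} reads $2d_\A^+d_\A^*u=\nabla^*\nabla u+F_\A^+\cdot u$, where the dot is a fixed bilinear map. So $F_{\A+a}^+=0$ is equivalent to
\begin{equation}\label{eq:Nonlinear}
\nabla^*\nabla u=N(u):=-2F_\A^+-F_\A^+\cdot u-[d_\A^*u\wedge d_\A^*u]^+.
\end{equation}
We have $\|N(0)\|_0\leq C\eta$ and, because $\rho^{-3}\leq\rho^{-5/2}$,
\[
\|N(u)-N(u')\|_0\leq C\bigl(\eta+\|u\|_1+\|u'\|_1\bigr)\|u-u'\|_1.
\]
By Proposition \ref{prop:Linear} there is a constant $C'$ such that, for small $\eta$, the map $\mathcal{G}\circ N$ is a contraction of the set of smooth sections with $\|u\|_1\leq C'\eta$. The iterates of $0$ converge in $\|\cdot\|_1$ to a $C^1$ section $u$ with $\|u\|_1\leq C'\eta$, which solves \eqref{eq:Nonlinear} in the sense of distributions.

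Fix $p$ and put $\theta=\eta\rho(p)^{-1/2}\leq1$. Equation \eqref{eq:Nonlinear} keeps its form when $B_p$ is dilated to the unit ball. There $u$ is $O(\theta)$ in $C^1$ and $F_\A^+$ is $O(\theta)$ in every $C^k$. So $N(u)$ is $O(\theta)$ in $C^0$, and by \eqref{eq:Local} $u$ is $O(\theta)$ in $C^{1,1/2}$ on a smaller ball. If $u$ is $O(\theta)$ in $C^{k+1,1/2}$, then so is $N(u)$ in $C^{k,1/2}$, and hence so is $u$ in $C^{k+2,1/2}$ on a smaller ball. Thus $u$ is smooth, and undoing the dilation gives $|\nabla^ku|\leq C_k\eta\rho^{-1/2-k}$ for all $k$.
\end{proof}

We now restore the parameter $\epsilon$.

\begin{theorem}[Foscolo--Ross]\label{thm:Existence}
Let $G$ be compact, simply connected and semi-simple, let $\omega$ lie in the interior of the fundamental alcove, and let $\gm=\sum_\mu n_\mu\alpha_\mu^\vee$ with all $n_\mu\geq0$. Then $\mathcal{M}_\epsilon(\omega,\gm,n_0)$ is non-empty for every $\epsilon>0$.

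More precisely, there is a constant $L_0=L_0(G,\omega,n)$ with the following property. Let $p_1,\dots,p_n\in\R^3$ be points at mutual distances at least $d>0$, of which $n_\mu$ have type $\mu$, and let $\psi_1,\dots,\psi_n\in U(1)$ be phases. For every $\epsilon<d/L_0$ these data determine a caloron $\A_\epsilon$ in $\mathcal{M}_\epsilon(\omega,\gm,n_0)$, and as $\epsilon\to0$ the following hold.
\begin{enumerate}
\item[(i)] On every compact set $\Omega\subset(\R^3\setminus\{p_1,\dots,p_n\})\times S^1$,
\[
\A_\epsilon=\sum_iA_{p_i}^{\gamma_i}+\Bigl(\omega-\sum_i\frac{\epsilon\gamma_i}{2|x-p_i|}\Bigr)dt+O(\epsilon^{3/2}),
\]
where the error and all its covariant derivatives are measured with $g_\epsilon$. In particular, with norms taken in the rescaled metric $\epsilon^{-2}g_\epsilon$, the connection $\A_\epsilon$ converges smoothly on $\Omega$, in local trivialisations, to the flat connection $d+\omega\,dt$.
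\item[(ii)] After dilation by $\epsilon^{-1}$ about $p_i$, the connection $\A_\epsilon$ converges smoothly on compact subsets of $X$ to the fundamental caloron $\A_{\mu_i}(\omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $n=0$ take the flat connection. Otherwise put $q_i=p_i/\epsilon$ and $L=d/\epsilon$, and form the connection $\A'$ of \eqref{eq:Approx}. By Lemma \ref{lem:Error} it satisfies the hypotheses of Proposition \ref{prop:Perturb} with $\eta=L^{-1}$ and with constants $K_k$ depending only on $G$, $\omega$, $n$ and $k$. So for $L\geq L_0$ there is an anti-self-dual connection $\A'+a$ with
\begin{equation}\label{eq:Correction}
|\nabla^k_{\A'}a|\leq C_kL^{-1}\rho^{-3/2-k}.
\end{equation}
Outside a compact set $\A'=\A_\sing$. Hence \eqref{eq:Far} and \eqref{eq:Correction} give the boundary condition \eqref{eq:Framing} with $\nu=-\frac12$. The instanton number is $n_0$, as we saw in Section \ref{sec:Approx}. Let $\A_\epsilon$ be the pull-back of $\A'+a$ under $x\mapsto x/\epsilon$. For a given $\epsilon$ we are free to choose $d>\epsilon L_0$, so the moduli space is non-empty.

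On $\{r_i\leq L/5\}$ we have $\A'+a=\A_{\mu_i}(\omega)+c_i'+a$ by \eqref{eq:Inner}, and $c_i'+a$ is $O(L^{-1})$ with all derivatives. This proves (ii).

On the dilate of $\Omega$ we have $\rho\geq c/\epsilon$ for some $c>0$. For small $\epsilon$, \eqref{eq:Outer} gives $\A'+a=\A_\sing+\beta+a$ there, and $|\nabla^k(\beta+a)|=O(\epsilon^{5/2+k})$. Returning to $g_\epsilon$ multiplies this norm by $\epsilon^{-1-k}$, which proves the expansion in (i). Finally, trivialise the bundles $H_{p_i}^{\gamma_i}$ over a ball in $\R^3$. For the metric $\epsilon^{-2}g_\epsilon$ we have $|dx^l|=\epsilon$ and $|dt|=1$, so $\A_\epsilon-\omega\,dt$ is $O(\epsilon)$ with all derivatives.
\end{proof}

\begin{remark*}
The convergence to a flat connection is stated in \cite[\S6]{FR} without naming a metric, and it has to be read as in (i). In the fixed coordinates $(x,t)$ the $dt$--component of $\A_\epsilon$ tends to $\omega$, but the spatial part tends to $\sum_iA_{p_i}^{\gamma_i}$, which has non-zero flux around each $p_i$. The same is true of the calorons built in \cite{FR}, and already of a single monopole.
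\end{remark*}

\section{The dimension formula}\label{sec:Index}

Again take $\epsilon=1$. For a framed caloron $\A$ let $\mathcal{H}_\A$ be the space of $a\in L^2(\Lambda^1\otimes\ad P)$ with $d_\A^*a=0$ and $d_\A^+a=0$. This is the tangent space of the moduli space at $\A$ for its usual smooth structure \cite[\S7]{FR}, whose construction we do not repeat.

\begin{theorem}\label{thm:Dimension}
For every $\A$ in $\mathcal{M}_1(\omega,\gm,n_0)$ we have $\dim\mathcal{H}_\A=4n$.
\end{theorem}

Let $E=\ad P\otimes\C$. Let $D_s\colon\Gamma(S^-\otimes E)\to\Gamma(S^+\otimes E)$ be the Dirac operator of the anti-self-dual connection $\A+is\,dt$, and let $V_s$ be its $L^2$ kernel. Since $S^+$ is trivial of rank $2$, the complexification of $d_\A^*\oplus d_\A^+$ consists of two copies of $D_0$. So we must show that $\dim_\C V_0=2n$. The family $D_s$ is the one used in the Nahm transform, and its index for generic $s$ is noted in \cite[\S6]{FR}. The point here is that the kernel does not jump at $s=0$, where $D_s$ fails to be Fredholm on $L^2$. Norms below are $L^2$ norms.

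\begin{lemma}\label{lem:Hardy}
Let $D$ be the Dirac operator on negative spinors coupled to an anti-self-dual unitary connection on $X$, and let $V$ be its $L^2$ kernel. Every smooth $\phi\in L^2$ satisfies $\operatorname{dist}(\phi,V)\leq2\|rD\phi\|$.
\end{lemma}

\begin{proof}
The space $V^\perp$ is the closure of $D^*C_c^\infty$, and $DD^*=\nabla^*\nabla$. For $\zeta\in C_c^\infty$, Kato's inequality and Hardy's inequality on $\R^3$ give $\|\zeta/r\|\leq2\|\nabla\zeta\|=2\|D^*\zeta\|$. Hence $|\langle\phi,D^*\zeta\rangle|=|\langle D\phi,\zeta\rangle|\leq2\|rD\phi\|\,\|D^*\zeta\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Dimension}]
\emph{Step 1: $\dim V_s=2n$ for small $s>0$.} We use \cite[Theorems 1 and 2]{NS}. Suppose a unitary connection on a framed bundle $(E,f)$ is smooth up to the boundary of $\overline{B}{}^3\times S^1$, with boundary value $A_\infty+\Phi_\infty dt$ pulled back from $S^2$, where $\Phi_\infty$ is parallel and has no eigenvalue in $i\Z$. Then its Dirac operator $W^{1,2}\to L^2$ is Fredholm, with index
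\[
\pm c_2(E,f)\pm\sum_{k\in\Z}c_1(E_{(k)}^+)[S^2].
\]
Here $E_{(k)}^+$ is the subbundle on which $k-i\Phi_\infty>0$, and the two signs depend only on orientation conventions.

Cutting off the term $a$ in \eqref{eq:Framing} changes $D_s$ by a compact operator, so this applies with $\Phi_\infty=\ad\omega+is$. Since $0<|\alpha(\omega)|<1$ for every root $\alpha$, only $k=0$ contributes, and $E_{(0)}^+$ is the sum of the Cartan part and the positive root lines. Write $\alpha_0^\vee=-\sum_{\mu\geq1}m_\mu\alpha_\mu^\vee$. The adjoint representation has Dynkin index $2h^\vee$, where $h^\vee=1+\sum m_\mu$ (see \cite[\S8]{AHS}). The cokernel of $D_s$ consists of parallel $L^2$ sections and so vanishes, and $V_s\subset W^{1,2}$ because the curvature is bounded. Therefore
\[
\dim V_s=\pm2h^\vee n_0\pm\sum_{\alpha>0}\alpha(\gm).
\]
For the two fundamental $SU(2)$ calorons the pair $(2h^\vee n_0,\sum_{\alpha>0}\alpha(\gm))$ is $(0,2)$ and $(4,-2)$. Dimensions are non-negative, so both signs are $+$. Since $\sum_{\alpha>0}\alpha(\alpha_\mu^\vee)=2$ for $\mu\geq1$, we obtain
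\[
\dim V_s=2h^\vee n_0+2\sum_{\mu\geq1}(n_\mu-n_0m_\mu)=2n.
\]

\emph{Step 2: $\dim V_0\leq2n$.} For $\phi\in V_0$ put $\phi_s=\chi(\sqrt{s}\,r)\phi$. As $s\to0$ we have $\phi_s\to\phi$ and
\[
\|rD_s\phi_s\|\leq C\|\phi\|_{L^2(r\geq1/\sqrt{s})}+2\sqrt{s}\,\|\phi\|\longrightarrow0.
\]
By Lemma \ref{lem:Hardy}, $\operatorname{dist}(\phi,V_s)\to0$. So a finite orthonormal set in $V_0$ projects to a linearly independent set in $V_s$ for small $s$.

\emph{Step 3: $\dim V_0\geq2n$.} We claim that there are $R$ and $C$ such that
\begin{equation}\label{eq:Tight}
\|\phi\|\leq C\|\phi\|_{L^2(r\leq2R)}\qquad\text{for all small }s>0\text{ and all }\phi\in V_s.
\end{equation}
Let $\zeta=(1-\chi(r/R))\phi$, and let $D'$ be the Dirac operator of $\A_\infty+is\,dt$. It preserves the splitting $\zeta=\zeta_0+\zeta_\perp$ into Cartan and root components. On the Cartan component $D'$ is the operator of a flat connection on all of $X$, which has no $L^2$ kernel. So $\|\zeta_0\|\leq2\|rD'\zeta_0\|$ by Lemma \ref{lem:Hardy}.

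On the line of a root $\alpha$, the eigenvalues of $-i\nabla_t$ on the circle over $x$ lie in $\Z+s+\alpha(\omega)-\alpha(\gm)/2r$. For small $s$ and large $R$ they have modulus at least some fixed $c>0$. The curvature is $O(r^{-2})$, so the Weitzenb\"ock formula gives $\|D'\zeta_\perp\|^2\geq(c^2-CR^{-2})\|\zeta_\perp\|^2$. Combining the two estimates with \eqref{eq:Framing}, we find
\[
\|\zeta\|\leq C\|rD'\zeta\|\leq C\|rD_s\zeta\|+CR^\nu\|\zeta\|,
\]
with $C$ independent of $s$ and of large $R$. Fix $R$ so that the last term can be absorbed. Since $|rD_s\zeta|\leq C|\phi|$ and $D_s\zeta$ is supported in $\{r\leq2R\}$, this proves \eqref{eq:Tight}.

Choose orthonormal bases of $V_s$. By interior elliptic estimates they converge smoothly on compact sets along some sequence $s\to0$. The $2n$ limits lie in $V_0$ by Fatou's lemma. Applying \eqref{eq:Tight} to linear combinations shows that they are linearly independent.
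\end{proof}

\end{document}
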